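\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lem}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp Bounds for the Exponent of a Verbal Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a word and $G$ a finite group whose nilpotent subgroups generated by products of $k$ values of $w$ all have exponent dividing $e$. Detomi, Morigi and Shumyatsky bounded the exponent of $w(G)$ by a function of $e$ and $w$ when $k$ is large in terms of $e$. We show that the least $k$ that works for all words is exactly $e$. For $k=e$ the exponent of $w(G)$ divides $e$, with the possible exception of finitely many $e$, for which it is bounded by an absolute constant (Theorem A). For $k=1$ we show that the exponent divides $e$ if $w$ is an Engel word, and we give a bound linear in $e$ for a larger class of words (Theorem B). Among the words that are not laws of any group $C_p\wr C_\infty$, we characterize those for which $k=1$ suffices (Theorem C).
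\end{abstract}

\maketitle

\section{Introduction}

For a word $w$ and a group $G$, let $G_w$ be the set of values of $w$ in $G$ and let $w(G)=\langle G_w\rangle$ be the verbal subgroup. A product of $k$ elements of $G_w$ is called a $w_k$-value. Since $1\in G_w$, shorter products are $w_k$-values too.

By the Focal Subgroup Theorem, the Sylow subgroups of the derived subgroup of a finite group are generated by commutators. Acciarri, Fern\'andez-Alcober and Shumyatsky \cite{AFS} extended this to multilinear commutator words, with powers of values in place of values. The powers cannot be omitted even for the second derived word \cite{foc}. Nevertheless Shumyatsky \cite{S} showed that, for a multilinear commutator $w$, the nilpotent subgroups generated by $w$-values control the exponent of $w(G)$.

Other words were considered by Detomi, Morigi and Shumyatsky \cite{DMS}. As in their paper, we write $G\in X(k,e,w)$ if $G$ is finite and all its nilpotent subgroups generated by $w_k$-values have exponent dividing $e$. They conjectured that the exponent of $w(G)$ is $(e,w)$-bounded for $G\in X(1,e,w)$, and proved this for the Engel words $[x,_n\,y]$ and the words $[x^n,y_1,\dots,y_k]$. For an arbitrary word they obtained an $(e,w)$-bound on $X(k,e,w)$, where $k=k(e)$ is sufficiently large. Both $k(e)$ and the bound come from a double induction and are not estimated.

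Our main result finds the best value of $k(e)$ for every $e$ and removes the dependence on $w$. It also gives the best possible bound for all but finitely many $e$.
\medskip

{\sc Theorem A.} {\it There is an absolute constant $e_0$ with the following property. Let $w$ be any word and let $G$ be a finite group whose nilpotent subgroups generated by $w_e$-values have exponent dividing $e$.
\begin{itemize}
\item[(1)] If $e\ge e_0$, or if $G$ is soluble, then the exponent of $w(G)$ divides $e$.
\item[(2)] If $e<e_0$, then the exponent of $w(G)$ is bounded by an absolute constant. It divides $e$ if moreover $G\in X(2e_0,e,w)$.
\end{itemize}
On the other hand, for every $e\ge2$ there is a word $w$ such that the exponent of $w(G)$ is unbounded for $G\in X(e-1,e,w)$.}
\medskip

In case (1) we prove that the Sylow subgroups of $w(G)$ are generated by $w_e$-values, assuming only that the $w_e$-values have order dividing $e$. We have not computed $e_0$, and we do not know whether (1) holds for all $e$.

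The last assertion with $e=2$ shows that the conjecture of \cite{DMS} is false for some words. For the words treated there, however, much more is true. Recall from \cite{DMS} that $w$ has the property (bb), with constant $b$, if $\gamma_{b+1}(H)$ has exponent dividing $b$ for every finite group $H$ with $w(H)=1$. We consider only commutator words, that is, laws of all abelian groups. Any other word takes all $n$th powers as values, for some $n\ge1$, and then the groups in $X(1,e,w)$ have exponent dividing $ne$.
\medskip

{\sc Theorem B.} {\it Let $w$ be a commutator word and let $G\in X(1,e,w)$.
\begin{itemize}
\item[(1)] If $w$ is an Engel word, or more generally if all finite groups satisfying the law $w\equiv1$ are nilpotent, then the Sylow subgroups of $w(G)$ are generated by $w$-values. Hence the exponent of $w(G)$ divides $e$.
\item[(2)] If $w$ has the property (bb) with constant $b$, then the exponent of $w(G)$ divides $b^{b+1}e$.
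\end{itemize}}
\medskip

Part (2) covers $[x^n,y_1,\dots,y_k]$ by \cite[Lemma 2.2]{DMS}. Some factor in front of $e$ is needed there. Indeed, the values of $[x^{42},y]$ in $\mathrm{PSL}_2(7)$ are products of two involutions, so one can take $e=12$, while the verbal subgroup has exponent $84$.

Our last result identifies the only obstruction to the conjecture in a large class of words.
\medskip

{\sc Theorem C.} {\it Let $w$ be a commutator word that is not a law of $C_p\wr C_\infty$ for any prime $p$. The following are equivalent.
\begin{itemize}
\item[(1)] For every $e$, the exponent of $w(G)$ is bounded for $G\in X(1,e,w)$.
\item[(2)] If $\Gamma$ is a finitely generated abelian-by-finite group in which all $w$-values have finite order, then $w(\Gamma)$ is finite.
\end{itemize}}
\medskip

The three theorems are proved in Sections 2, 3 and 4. Theorems A and C use the classification of finite simple groups. The solution of the restricted Burnside problem is not needed for Theorem A(1), and the proof of Theorem B uses neither result.

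\section{Theorem A}

We write $C^{*k}$ for the set of products of $k$ elements of a set $C$. All constants implied by $O(\cdot)$ are absolute. For the automorphisms, orders and Schur multipliers of the finite simple groups we refer to \cite{GLS}.

We first show that a simple group is very small compared with $e$ if the products of at most $e$ conjugates of a nontrivial automorphism have order dividing $e$.

\begin{lem}\label{rank}
Let $\ell\ge2$ and $n\ge40\ell$. Let $S$ be $A_n$ or a finite simple classical group of dimension $n$. If $1\ne x\in\Aut(S)$ and $C=x^S$, then $C^{-1}C$ or $C^{*(\ell+1)}$ contains an element of order divisible by $\ell$.
\end{lem}

\begin{proof}
It is enough to find one of the following configurations in a set on which $S\langle x\rangle$ acts.
\begin{itemize}
\item[(a)] Distinct points $\omega_1,\dots,\omega_\ell$ and an element $s\in S$ that fixes each $\omega_i$ and permutes the points $\omega_ix$ cyclically.
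\item[(b)] A cycle $(\omega_0,\dots,\omega_\ell)$ of an element $h\in S$ such that $\omega_0x=\omega_1$ and $x$ fixes $\omega_2,\dots,\omega_\ell$.
\end{itemize}
Indeed, in (a) the element $s^x$ fixes each $\omega_ix$, so $s^{-1}s^x\in C^{-1}C$ has a cycle of length $\ell$. In (b), $(\omega_1,\dots,\omega_\ell)$ is a cycle of $hx$, and hence also of
$$h^{-\ell-1}(hx)^{\ell+1}=x^{h^\ell}\cdots x^hx\in C^{*(\ell+1)}.$$

Let $S=A_n$. If $x$ fixes at least $\ell-1$ points, we have (b). Otherwise $x$ moves at least $3\ell$ points. We can then choose the $\omega_i$ so that the $2\ell$ points $\omega_i,\omega_ix$ are distinct, and we have (a).

Let $S$ be classical, with natural module $V$ over the field of order $p^f$. The form $(\,,\,)$ is taken to be zero in the linear case and nondegenerate otherwise. A vector $v$ is singular if $(v,v)=0$ or, in the orthogonal case, if the quadratic form vanishes on $v$. We use the action on $1$-spaces. By Witt's lemma, an isometry between subspaces of dimension at most $2\ell$ extends to $V$. The extension can be chosen to represent an element of $S$, because the determinant, spinor norm or Dickson invariant can be corrected without changing it on the given subspace.

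Suppose first that $x$ is induced by a semilinear similarity of $V$, also denoted by $x$. Let $Y$ be a subspace maximal subject to $Y\cap Yx=0$.

Assume that $\dim Y>4\ell$. We choose in succession linearly independent singular vectors $v_1,\dots,v_\ell\in Y$ with $(v_i,v_j)=(v_i,v_jx)=0$ for all $i,j$. The vector $v_j$ is sought in a complement to $\langle v_1,\dots,v_{j-1}\rangle$ in $Y$. Each earlier vector imposes three conditions of codimension at most one, which leaves a subspace of dimension at least $5$. The conditions that $v_j$ is singular and $(v_j,v_jx)=0$ amount to at most $2f$ homogeneous quadratic equations over $\mathbb F_p$ in at least $5f$ variables. They have a nonzero solution by the Chevalley--Warning theorem. Now the $v_i$ and $v_ix$ form a basis of a totally singular subspace, and Witt's lemma gives (a).

Assume that $\dim Y\le4\ell$. Put $M=Y+Yx$ and let $V_0$ be a complement to $M$. By maximality, $vx\in M+\langle v\rangle$ for all $v\notin M$. So the semilinear map $V_0\to V/M\cong V_0$ induced by $x$ sends every vector to a multiple of itself. This map is nonzero, as $\dim V_0>\dim M$. Hence it is a nonzero scalar and $x$ is linear. After rescaling $x$ we have $V_0(x-1)\le M$, so the fixed space of $x$ has codimension at most $16\ell$. Since $n\ge 40\ell$, there is an $x$-invariant orthogonal decomposition $V=V_1\oplus V_2$ in which $x$ is trivial on $V_2$ and $V_2$ is a sum of $\ell$ hyperbolic planes. (In the linear case we ask only that $\dim V_2=2\ell$.) In particular $x$ is an isometry.

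Choose $u\in V_1$ with $ux\ne u$ and put $\alpha=(u,ux)-(u,u)$. Every $\ell$-dimensional space with a form of the given type, possibly degenerate, embeds in $V_2$. So there are linearly independent $z_1,\dots,z_\ell\in V_2$ such that $u+z_1,z_2,\dots,z_\ell$ are singular and $(z_i,z_j)=\alpha$ for $i<j$. Put
$$v_0=u+z_1,\qquad v_1=v_0x=ux+z_1,\qquad v_i=z_i\quad(2\le i\le\ell).$$
These vectors are independent and singular, and $(v_i,v_j)=\alpha$ whenever $i<j$. There is a scalar $\lambda\ne0$ with $(v_j,\lambda v_0)=\alpha$ for all $j\ge1$. The map $v_0\mapsto v_1\mapsto\dots\mapsto v_\ell\mapsto\lambda v_0$ is then an isometry, and Witt's lemma gives (b).

In the remaining case $S=\mathrm{PSL}(V)$, and $x$ interchanges the $1$-spaces of $V$ and $V^*$ by means of a semilinear bijection $V\to V^*$. The Chevalley--Warning argument gives independent vectors $v_1,\dots,v_\ell$ that are annihilated by all the functionals $v_jx$. Some element of $\mathrm{SL}(V)$ fixes the $v_i$ and permutes the $v_ix$ cyclically, and again we have (a).
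\end{proof}

In the next lemma $S=O^{p'}(\mathbf G^F)$, where $\mathbf G$ is a simple adjoint algebraic group of rank $r$ in characteristic $p$ and $F$ is a Steinberg endomorphism in standard form. The character group $\Lambda$ of the standard maximal torus $\mathbf T$ is the root lattice. On $\Lambda\otimes\mathbb R$ the map $F$ acts as $q$ times an isometry preserving the fundamental chamber, where $q$ is the usual parameter (irrational for the Suzuki and Ree groups).

\begin{lem}\label{field}
Suppose that $S$ is simple, $1\ne x\in\Aut(S)$, and $[s,x]^e=1$ for all $s\in S$. Then $\sqrt q\le1+2(r+1)e$.
\end{lem}

\begin{proof}
Let $TU$ be the standard Borel subgroup of $S$, with $T=\mathbf T^F\cap S$ and $U$ unipotent. The index $d=|\mathbf T^F:T|$ is at most $r+1$. Replacing $x$ by an $S$-conjugate, we may assume that it does not normalize $U$. Write $x=y_0s$, where $s\in S$ and $y_0$ is a product of diagonal, field and graph automorphisms; thus $y_0$ normalizes $T$ and $U$. Using the Bruhat decomposition of $s$ and conjugating by an element of $U$, we may assume that $x=yu$, where $u\in U$, $y=y_0n$ and $n\in N_S(\mathbf T)\setminus T$. For $t\in T$ we have $[t,x]\in[t,y]U$, so $[t,y]^e=1$. Hence $y$ fixes $t^{de}$ for all $t\in\mathbf T^F$.

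The factors of $y$ extend to $\mathbf G$ (see \cite[Sections 1.15 and 2.5]{GLS}). So $y$ is induced by a bijective endomorphism $\phi$ of $\mathbf G$ that stabilizes $\mathbf T$ and acts on $\Lambda\otimes\mathbb R$ as $\rho$ times an isometry, for some $\rho\ge1$. This isometry moves the fundamental chamber, because $n\notin T$. Multiply $\phi$, as an abstract automorphism, by a power of $F$, and pass to the inverse if necessary. In this way we arrange that $1\le\rho\le\sqrt q$. The new $\phi$ is again an endomorphism of the algebraic group, since $\rho\ge1$. It induces $y^{\pm1}$ on $S$ and it still moves the chamber.

The annihilator of $\mathbf T^F$ in $\Lambda$ is $(F-1)\Lambda$ (see \cite[Section 3.2]{C}). Therefore $de(\phi-1)\Lambda\subseteq(F-1)\Lambda$. Take a root $\alpha$ not fixed by $\phi$ and write $de(\phi-1)\alpha=(F-1)\beta$ with $0\ne\beta\in\Lambda$. The shortest nonzero vectors of $\Lambda$ are roots, so $|\beta|\ge|\alpha|/2$. Comparing lengths gives $q-1\le2de(\sqrt q+1)$, as required.
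\end{proof}

\begin{prop}\label{small}
Let $S$ be a finite nonabelian simple group and let $1\ne x\in\Aut(S)$. If every product of at most $e$ elements of $x^S$ has order dividing $e$, then $\log|S|=O((\log e)^3)$.
\end{prop}

\begin{proof}
The set $C=x^S$ generates a nonabelian group, so $e\ge3$. Let $\ell$ be the least positive integer not dividing $e$. Then $\ell\le e-1$, and $\ell=O(\log e)$ by Chebyshev's estimate for $\mathrm{lcm}(1,\dots,\ell-1)$. Also $C^{-1}C\subseteq C^{*e}$. By Lemma \ref{rank}, if $S$ is alternating or of Lie type, then its degree or rank $r$ is $O(\log e)$. In the second case $\log q=O(\log e)$ by Lemma \ref{field}, and $\log|S|=O(r^2\log q)$. The sporadic groups and the Tits group affect only the constant.
\end{proof}

The next two lemmas are covering results. They must use conjugates of an element $x$ and not of its inverse, since $x^{-1}$ may cost $e-1$ factors. The induction in the first one follows the method of Segal \cite{Se} and Nikolov and Segal \cite{NS}.

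\begin{lem}\label{nilp}
Let $K$ be a nilpotent normal subgroup of a finite group $H$ with $[K,H]=K$. Suppose that $H=\langle x_1^{a_1},\dots,x_r^{a_r}\rangle$ for all $a_1,\dots,a_r\in K$. Then $(x_1^K\cdots x_r^K)^{*(2r+2)}$ is a coset of $K$.
\end{lem}

\begin{proof}
The set is contained in a coset. We use induction on $|K|$ and assume that $K\ne1$. Let $N\le K$ be minimal among the nontrivial normal subgroups of $H$ with $[N,H]=N$. Put $m=r(2r+2)$. By induction it is enough to show that $y_1^N\cdots y_m^N=y_1\cdots y_mN$ whenever the sequence $y_1,\dots,y_m$ consists of $2r+2$ blocks of length $r$, each generating $H$. The elements $z_j=y_j^{y_{j+1}\cdots y_m}$ have the same property. Collecting the $y_j$ on the left, we see that it remains to write each $g\in N$ as
$$g=[z_1,b_1]\cdots[z_m,b_m]\qquad(b_j\in N).$$

Put $Z=N\cap Z_\infty(H)$. By minimality, $Z$ contains every normal subgroup of $H$ properly contained in $N$. So $V=N/Z$ is an abelian chief factor, with $[V,H]=V$. Also $Z\le Z(N)$, because $\gamma_\infty(H)$ contains $N$ and centralizes $Z_\infty(H)$.

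Let $\rho$ be an irreducible unitary representation of $N$ with character $\theta\ne1$. For $z\in H$ put
$$A_z=\frac1{|N|}\sum_{b\in N}\rho([z,b])=\frac1{|N|}\sum_{b\in N}\rho(b^z)^{-1}\rho(b).$$
By Schur's lemma $A_z=0$ unless $z$ fixes $\theta$. Hence $A_{z_1}\cdots A_{z_m}=0$ unless $\theta$ is $H$-invariant.

Suppose that $\theta$ is $H$-invariant. It is not linear, as $N=[N,H]$. So its centre is $Z$, and it vanishes outside $Z$ because $N/Z$ is abelian. Write $\rho(b^z)=U^{-1}\rho(b)U$ with $U$ unitary. Then $A_z=\theta(1)^{-1}(\tr U)U^{-1}$, and the operator norm satisfies
$$\|A_z\|^2=\frac{\tr A_z}{\theta(1)}\le\frac{|\{b\in N:[z,b]\in Z\}|}{|N|}=\frac1{|[V,z]|}.$$
The subgroups $[V,z_j]$ belonging to one block generate $V$. Consequently $\|A_{z_1}\cdots A_{z_m}\|\le|V|^{-r-1}$.

By Fourier inversion, the proportion of tuples $(b_j)$ that represent $g$ is at least
$$|N|^{-1}\Big(1-|V|^{-r-1}\sum\theta(1)^2\Big),$$
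where the sum is over the nontrivial $H$-invariant irreducible characters. Their kernels contain $[Z,H]$, so the sum is less than $|N:[Z,H]|$.

It now suffices to show that $|N|\le|V|^{r+1}$ when $[Z,H]=1$. In that case the maps $b\mapsto[z_j,b]N'$, for $1\le j\le r$, induce homomorphisms $V\to N/N'$ whose images generate $N/N'$. Thus $|N:N'|\le|V|^r$. If $v\in N\setminus Z$, then $N=\langle v^H\rangle$ and $[N,v]$ is central in $H$. Hence $N'=[N,v]$, which is a homomorphic image of $V$.
\end{proof}

We will use the following theorem of Liebeck, Nikolov and Shalev \cite[Theorem 3]{LNS}: if $B$ is a subset of size at least two of a finite nonabelian simple group $S$, then $S$ is a product of $O(\log|S|)$ conjugates of $B$.

\begin{lem}\label{quasi}
Let $H=E\langle x\rangle$ be finite, where $E$ is a quasisimple normal subgroup not centralized by $x$. Put $S=E/Z(E)$ and $C=x^H$. Then $C^{*j}$ is a coset of $E$ for some $j=O((\log|S|)^2)$.
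\end{lem}

\begin{proof}
The set $B=x^{-1}C$ lies in $E$, and its image in $S$ has at least two elements. Since $C$ is a normal subset of $H$, any product of $m$ conjugates of $B$ is a translate of $A=x^{-m}C^{*m}$. So $A$ maps onto $S$ for some $m=O(\log|S|)$. Note that $1\in A$.

Put $z=|Z(E)|$ and $Z_0=A^{*3}\cap Z(E)$. Given $a_1,a_2\in A$, choose $a_3,a_4\in A$ so that $a_1a_2a_3$ and $a_4a_3$ are central in $E$. Then $a_1a_2\in a_4\langle Z_0\rangle$. Thus $A\langle Z_0\rangle$ is a subgroup mapping onto $S$, and it equals $E$. Every element of $\langle Z_0\rangle$ is a product of fewer than $z$ elements of $Z_0$, so $A^{*3z}=E$. The known orders of the Schur multipliers give $z=O(\log|S|)$, and we take $j=3zm$.
\end{proof}

The following proposition lifts this covering from a quotient to the whole group. It uses the fact that word values can be lifted inside any supplement to the kernel.

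\begin{prop}\label{lift}
There is an absolute constant $e_0$ with the following property. Let $e\ge e_0$, and let $G$ be a finite group whose $w_e$-values have order dividing $e$. Let $E$ be a quasisimple subgroup of a quotient $\bar G=G/K$ that is normalized but not centralized by some $\bar x\in\bar G_w$. Then $E$ is the image of a subgroup of $G$ consisting of $w_e$-values.
\end{prop}

\begin{proof}
Put $S=E/Z(E)$. Let $T$ be a minimal supplement to $K$ in $G$. Then $T\cap K\le\Phi(T)$ is nilpotent, and $T$ contains a $w$-value lying over $\bar x$. Choose $H\le T$ minimal subject to mapping onto $E\langle\bar x\rangle$ and containing an element of $G_w$ that lies over $\bar x$. Call this element $x$, and put $C=x^H$ and $K_0=H\cap K$.

The group $E\langle\bar x\rangle$ is generated by the conjugates of $\bar x$. Adjoining them one at a time, we find $x_1=x,x_2,\dots,x_r\in C$ whose images generate it, with $r\le1+\log_2|E|=O(\log|S|)$. By minimality, $H=\langle x_1^{a_1},\dots,x_r^{a_r}\rangle$ for all $a_i\in K_0$. Let $K_1$ be the last term of the series $K_0\ge[K_0,H]\ge[K_0,H,H]\ge\cdots$. By Lemma \ref{nilp}, $C^{*r(2r+2)}$ contains a coset of $K_1$.

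Let $L/K_1$ be the last term of the derived series of $H/K_1$. Since $K_0/K_1$ is hypercentral in $H/K_1$, the group $L/K_1$ is a perfect central extension of $E$, so it is quasisimple. For the same reason $H/L$ is nilpotent. Being generated by conjugates of $xL$, it equals $\langle xL\rangle$. By Lemma \ref{quasi}, $C^{*j}K_1$ is a coset of $L$ for some $j=O((\log|S|)^2)$.

It follows that $C^{*k}=x^kL$ for all $k\ge j+r(2r+2)$. Proposition \ref{small} shows that $j+r(2r+2)=O((\log e)^6)$. This is at most $e$ if $e_0$ is large enough, and then $C^{*e}=x^eL=L$.
\end{proof}

Two known facts will be needed. First, let $Y$ be a normal set of $p$-elements of a finite group, let $P$ be a Sylow $p$-subgroup, and let bars denote images modulo a normal subgroup $K$. Every $p$-element of $PK$ has a $K$-conjugate in $P$, so (as in \cite[Lemma 2.1]{AFS})
\begin{equation}\label{afs}
\bar P\cap\bar Y=\overline{P\cap Y}.
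\end{equation}
Second, by Mann's theorem \cite{M}, the exponent of the derived subgroup of a finite group $H$ is bounded in terms of the exponent of $H/Z(H)$.

\begin{prop}\label{sylow}
Let $G$ be a finite group whose $w_e$-values have order dividing $e$. Let $P$ be a Sylow $p$-subgroup of $W=w(G)$, and let $R$ be generated by the $w_e$-values lying in $P$. If $e\ge e_0$ or $G$ is soluble, then $P=R$. In any case the exponent of $P/R$ divides an absolute constant.
\end{prop}

\begin{proof}
Let $Y$ be the set of $w_e$-values that are $p$-elements. Take $x\in G_w$ and $g\in G$, and put $C=x^G$. For $1\le j\le e$ we have
$$[x,g]^j=(x^{-1}x^g)^j\in x^{-j}C^{*j}=x^{e-j}C^{*j}\subseteq C^{*e}.$$
Hence all powers of $[x,g]$, as well as all powers of $x$, are $w_e$-values. In particular $Y$ contains the $p$-parts of $x$ and $[x,g]$.

If $e\ge e_0$, put $D=W$. Otherwise consider the nonabelian chief factors of $G$ below $W$ whose simple direct factors are normalized by $W$. Let $D$ be the intersection of their centralizers in $W$; thus $D=W$ if $G$ is soluble. By Proposition \ref{small} the simple groups in question have absolutely bounded order. So $W/D$ always has absolutely bounded exponent.

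Choose $K\le W$ maximal subject to being normal in $G$ and satisfying $P\cap K\le R$. Put $\bar G=G/K$. Then $P/R\cong\bar P/\bar R$, and $\bar R=\langle\bar P\cap\bar Y\rangle$ by \eqref{afs}. Since $P\cap RK=R$, maximality gives
\begin{equation}\label{max}
\bar P\cap M\not\le\bar R\quad\text{whenever}\quad 1\ne M\trianglelefteq\bar G,\ M\le\bar W.
\end{equation}
In particular $O_{p'}(\bar W)=1$. Put $Z=\bar D\cap Z_\infty(\bar W)$. We claim that $Z=\bar D$. If not, let $N/Z$ be a chief factor of $\bar G$ with $N\le\bar D$.

Suppose that $N/Z$ is abelian. Then $N$ is nilpotent, and so it is a $p$-group. It is not central in $\bar W$, so $[\bar x,\bar g]\ne1$ for some $x\in G_w$ and $\bar g\in N$. This commutator is a $p$-element and therefore lies in $\bar Y$. Now $M=\langle N\cap\bar Y\rangle$ contradicts \eqref{max}.

Suppose that $N/Z$ is nonabelian. The last term $E$ of the derived series of $N$ centralizes $Z$. It is a central product of quasisimple groups $E_1,\dots,E_t$, which $\bar G$ permutes transitively. Each $P_i=\bar P\cap E_i$ is a Sylow subgroup of $E_i$, and $\bar P\cap E=P_1\cdots P_t$. We contradict \eqref{max} by showing that $P_i\le\bar R$ for all $i$.

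If $\bar W$ normalizes $E_i$, then it normalizes all the factors. As $\bar D$ does not centralize $N/Z$, we must have $e\ge e_0$. Some $w$-value does not centralize $E_i$. By Proposition \ref{lift}, every $p$-element of $E_i$ lies in $\bar Y$, so $P_i\le\bar R$.

Otherwise $E_i^{\bar x}=E_j\ne E_i$ for some $x\in G_w$. Let $s,s'\in P_i$ be conjugate in $E_i$. The commutator $[\bar x,s]=(s^{-1})^{\bar x}s$ is a $p$-element, so it lies in $\bar Y$. Choose $v\in P_j$ conjugate in $E_j$ to $(s^{-1})^{\bar x}$. Then $vs$ and $vs'$ are conjugates of $[\bar x,s]$ lying in $\bar P$, whence $s^{-1}s'\in\bar R$. Since $E_i$ is perfect, these elements generate $P_i$ by the Focal Subgroup Theorem. This proves the claim.

Thus $\bar D$ is a hypercentral $p$-subgroup of $\bar W$. Put $J=O^p(\bar W)$. The group $\bar W/J$ is generated by the images of the $p$-parts of the $w$-values. By \eqref{afs} we get $\bar W=\bar RJ$, and so $\bar P=\bar R(\bar P\cap J)$. If $D=W$, then $J=1$ and $P=R$. In general $J$ centralizes $\bar D$, so the exponent of $J/Z(J)$ divides that of $W/D$. By Mann's theorem $J'$ has absolutely bounded exponent. Finally $\bar P\cap J\le J'$, because $J=O^p(J)$.
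\end{proof}

It remains to show that $e-1$ factors are not enough. The idea of prescribing the values of a word on generating tuples is due to Lubotzky \cite{Lu}, and Levy \cite{Le} applied it to quasisimple groups. We need a central element of order $e$ that is a value while its other nontrivial powers are not. For this reason we use an extension of a special linear group that does not admit the graph automorphism.

\begin{prop}\label{example}
For every $e\ge2$ there is a word $w$ with the following property. For each prime $r\equiv1\pmod e$ there is $G\in X(e-1,e,w)$ such that $r$ divides $|w(G)|$.
\end{prop}

\begin{proof}
Put $n=2e$, choose a prime $p\equiv1\pmod n$, and put $q=p^n$. Let $\Gamma=\Gamma\mathrm L_n(q)$ and $L=\mathrm{SL}_n(q)$, and let $Z$ be the group of scalars in $\Gamma$. Let $t\in L$ be a scalar of order $e$. Its entries lie in $\mathbb F_p$, so it is central in $\Gamma$.

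We have $\Gamma/LZ=\langle\delta\rangle\times\langle\varphi\rangle$, where the diagonal automorphism $\delta$ and the field automorphism $\varphi$ both have order $n$. This group has index two in $\mathrm{Out}(\mathrm{PSL}_n(q))$. The graph automorphism inverts $\delta$ and fixes $\varphi$, so it does not normalize $\langle\delta\varphi\rangle$. Let $H$ be the preimage of $\langle\delta\varphi\rangle$ in $\Gamma$. Then every automorphism of the almost simple group $H/Z$ is induced by an element of $\Gamma$.

Fix an epimorphism $\pi\colon F\to H$, with $F$ free of finite rank. For each homomorphism $\psi\colon F\to H$, the normal subgroup $\pi(\ker\psi)$ of $H$ either lies in $Z$ or contains $L$. Let $M$ be the intersection of the finitely many kernels of the second kind. It contains their iterated commutator and $L$ is perfect, so $\pi(M)\ge L$. Hence there is $w\in M''$ with $\pi(w)=t$.

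Let $\psi$ be of the first kind, and use bars for reduction modulo $Z$. Then $\bar\pi$ factors through $\psi$. It even factors through $\bar\psi$, since $H/Z$ has no nontrivial abelian normal subgroup. Comparing orders, we see that $\bar\psi$ and $\bar\pi$ differ by an automorphism of $H/Z$. So $\psi$ agrees modulo $Z$ with a $\Gamma$-conjugate of $\pi$. Since $\Gamma'$ centralizes $Z$, these two maps agree on $F''$. Thus $\psi(w)=t$.

Let $A$ be the $\mathbb F_rH$-module induced from a faithful one-dimensional module for $\langle t\rangle$, and put $G=A\rtimes H$. Then $t$ acts on $A$ as a scalar of order $e$. A homomorphism $F\to G$ induces some $\psi\colon F\to H$. If $\psi$ is of the first kind, then $w$ is mapped into $At$. Otherwise $M$ is mapped into $A$, and $w$ is mapped to $1$.

So every nontrivial $w_{e-1}$-value lies in $At^j$ for some $1\le j<e$, and therefore has order dividing $e$. A nilpotent subgroup generated by such elements is an $r'$-subgroup of $A\langle t\rangle$, so its order divides $e$. On the other hand, $w(G)$ contains $t$ and hence $[A,t]=A$.
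\end{proof}

\begin{proof}[Proof of Theorem A]
If $G\in X(e,e,w)$, then Proposition \ref{sylow} applies and $R$ has exponent dividing $e$. This gives (1) and the first assertion of (2). If $e<e_0$ and $G\in X(2e_0,e,w)$, choose a multiple $e'$ of $e$ with $e_0\le e'\le2e_0$. By Proposition \ref{sylow} for $e'$, the Sylow subgroups of $w(G)$ are generated by $w_{e'}$-values, so they have exponent dividing $e$. The last assertion follows from Proposition \ref{example}.
\end{proof}

\section{Theorem B}

We use Puig's hyperfocal subgroup theorem \cite{P}; see also \cite[Lemma 2.2]{BCGLO}.

\begin{prop}\label{puig}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$. Then $P\cap O^p(G)$ is generated by the subgroups $[Q,g]$, where $Q\le P$ and $g$ is a $p'$-element of $N_G(Q)$.
\end{prop}

\begin{proof}[Proof of Theorem B]
Let $P$ be a Sylow $p$-subgroup of $G$. Put $R=\langle P\cap G_w\rangle$ and $P_0=P\cap O^p(G)$. Since $G=O^p(G)P$, we have $w(G)\le O^p(G)w(P)$. Therefore
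$$R\le P\cap w(G)\le P_0R.$$
Take $Q$ and $g$ as in Proposition \ref{puig}, and put $J=Q\langle g\rangle$. As $w$ is a commutator word, $J_w\subseteq Q$, so $w(J)\le R$. By coprime action $[Q,g]=[Q,g,g]$, so $[Q,g]\le\gamma_\infty(J)$.

In case (1) we have $\gamma_\infty(J)\le w(J)$. Hence $P_0\le R$ and $P\cap w(G)=R$. This applies to the Engel words because finite Engel groups are nilpotent, by Zorn's theorem \cite[12.3.4]{Rob}.

In case (2) the image of $[Q,g]$ in $J/w(J)$ has exponent dividing $b$. So $M=P_0R/R$ is generated by elements of order dividing $b$, and its lower central factors have exponent dividing $b$. The same holds for $\gamma_{b+1}(M)$, since $w(M)=1$. Thus the exponent of $M$ divides $b^{b+1}$, while that of $R$ divides $e$.
\end{proof}

\section{Theorem C}

Throughout this section $w$ is as in Theorem C, the integer $e$ is fixed, and ``bounded'' means $(e,w)$-bounded. By the dichotomy theorem of Burns and Medvedev \cite{BM}, there is $b=b(w)$ such that, in every finite group $J$ with $w(J)=1$, the $b$th powers generate a nilpotent subgroup of class at most $b$. In particular
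\begin{equation}\label{unip}
[J,_{b+1}\,g^b]=1\quad\text{for all } g\in J.
\end{equation}

Let $Y_p(G)$ be the set of values of $w$ in the subgroups $Q\langle g\rangle$, where $Q$ is a $p$-subgroup of $G$ and $g\in N_G(Q)$. This is a normal set of $p$-elements. By the Frattini argument, it maps onto $Y_p(\bar G)$ for every quotient $\bar G$. Let $\mathcal K$ be the class of finite groups $G$ satisfying $w^e\equiv1$ in which $\langle P\cap Y_p(G)\rangle$ has exponent dividing $e$ for all $p$ and all Sylow $p$-subgroups $P$. It contains $X(1,e,w)$, and it is closed under quotients by \eqref{afs}.

\begin{lem}\label{series}
Every $G\in\mathcal K$ has a normal series of bounded length whose factors are abelian or of bounded exponent.
\end{lem}

\begin{proof}
Since $G$ satisfies a fixed nontrivial law, it has a normal series of bounded length whose factors are soluble or direct products of nonabelian simple groups \cite[Theorem A]{FLP}. Only finitely many finite nonabelian simple groups satisfy this law \cite{J}. So it is enough to find a suitable series in a soluble normal subgroup $S$ of $G$.

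Choose $K\le S$ maximal subject to being normal in $G$ and satisfying $P\cap K\le\langle P\cap Y_p(G)\rangle$ for all $p$ and $P$. Then $K$ has exponent dividing $e$. Put $\bar G=G/K$. By maximality and \eqref{afs}, $O_p(\bar S)$ contains no nontrivial element of $Y_p(\bar G)$. Hence $w(O_p(\bar S)\langle g\rangle)=1$ for all $g\in\bar G$. In particular the Fitting subgroup $N$ of $\bar S$ satisfies $w\equiv1$, and so it has a series of the required kind.

Let $V$ be a chief factor of $\bar S$ inside $O_p(\bar S)$, and let $g\in\bar S$. By \eqref{unip}, $(g^b-1)^{b+1}=0$ on $V$. Thus $g^b$ acts as a $p$-element of order less than $p(b+1)$. In a soluble irreducible linear group of characteristic $p$, the minimal polynomial of a nontrivial $p$-element has degree at least $p-1$ \cite[Theorem B]{HH}. So either $g^b$ acts trivially or $p\le b+2$. Hence $\bar S/C_{\bar S}(V)$ has bounded exponent. The intersection of all these centralizers is $N$, so $\bar S/N$ has bounded exponent.
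\end{proof}

By Zelmanov's theorem \cite{Z}, the locally finite groups of exponent dividing a given number form a variety. So every group in the variety $\mathfrak V$ generated by $\mathcal K$ has a finite normal series whose factors are abelian or locally finite.

\begin{lem}\label{finite}
Let a finitely generated group $\Delta\in\mathfrak V$ act faithfully and irreducibly on a rational vector space $M$, of any dimension. If $(g^b-1)^{b+1}=0$ on $M$ for all $g\in\Delta$, then $\Delta$ is finite.
\end{lem}

\begin{proof}
Let $L$ be the largest locally finite normal subgroup of $\Delta$. A unipotent operator of finite order is trivial, so $L$ has exponent dividing $b$. Take $y\in L$ and $u=g^b$ with $g\in\Delta$. The map $k\mapsto y^{u^k}$ is a polynomial in $k$ with coefficients in $\mathrm{End}(M)$. Its values are spanned by finitely many of them, so they lie in the algebra spanned by a finite subgroup of $L$. By Burnside's theorem on linear groups of finite exponent in characteristic zero, they generate a finite group. Hence the polynomial is constant, and $g^b$ centralizes $L$.

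Suppose that $L\ne\Delta$. Then $\Delta/L$ has a nontrivial torsion-free abelian normal subgroup $B/L$. For $g,h\in B$ we have $[g^{b^2},h^b]=[g^b,h^b]^b=1$. So $U=\langle g^{b^2}:g\in B\rangle$ is a nontrivial abelian normal subgroup of $\Delta$ consisting of unipotent operators. The logarithms of its elements form an additive group of commuting operators $\xi$ with $\xi^{b+1}=0$. By polarization, any product of $b+1$ of them is zero. Thus $U$ fixes a nonzero vector, and irreducibility gives $U=1$. This contradiction shows that $\Delta=L$ is finite.
\end{proof}

\begin{lem}\label{module}
Assume condition (2) of Theorem C. Let $A$ be an abelian normal subgroup of $G\in\mathcal K$ such that $w(A\langle g\rangle)=1$ for all $g\in G$. Then $[A,w(G)]$ has bounded exponent.
\end{lem}

\begin{proof}
Let $F$ be the free group on the $m$ variables of $w$. Each such pair $(G,A)$, together with a homomorphism $F\to G$, makes $A$ a $\mathbb ZF$-module. Let $I$ be the common annihilator of all these modules. It depends only on $e$ and $w$, so it suffices to show that some nonzero integer multiple of $w-1$ lies in $I$.

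Suppose not. Then $1-(1+w+\dots+w^{e-1})/e$ is a nonzero idempotent of $\mathbb QF/\mathbb QI$, so it lies outside the Jacobson radical. Hence $w$ acts nontrivially on some irreducible module $M$ for this algebra. Let $\Delta$ be the group induced by $F$ on $M$. The ideal $I$ contains $v-1$ for every law $v\in F$ of $\mathcal K$. By \eqref{unip}, it also contains $(g^b-1)^{b+1}$ for every $g\in F$. So $\Delta$ is finite by Lemma \ref{finite}, and $M$ is spanned by a $\Delta$-invariant lattice $M_0$ of finite rank.

Put $v=w^e$. There are $d_1,\dots,d_m\in\mathbb ZF$ (the Fox derivatives) such that
$$v(g_1a_1,\dots,g_ma_m)=v(g_1,\dots,g_m)\prod_{i=1}^m a_i^{d_i(g_1,\dots,g_m)}$$
whenever the $a_i$ lie in an abelian normal subgroup. Since $v$ is a law of $\mathcal K$, we have $d_i(g_1,\dots,g_m)\in I$ for all $g_1,\dots,g_m\in F$. Hence $\Gamma=M_0\rtimes\Delta$ satisfies $w^e\equiv1$. But $w(\Gamma)$ contains the infinite group $[M_0,w(\Delta)]$, contrary to (2).
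\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that (2) fails for $\Gamma$. Let $A$ be a free abelian normal subgroup of finite index $e$, so that the $w$-values have order dividing $e$. For a prime $r\nmid e$ put $G=\Gamma/A^r$. A nilpotent subgroup of $G$ generated by $w$-values is an $r'$-group, so its order divides $e$. Since $A\cap w(\Gamma)\ne1$, the prime $r$ divides $|w(G)|$ for all but finitely many $r$. Thus (1) fails.

Now assume (2). We bound the exponent of $w(G)$, for $G\in\mathcal K$, by induction on the length of the series in Lemma \ref{series}. Let $A$ be its smallest nontrivial term. By induction $w(G/A)$ has bounded exponent, so we may assume that $A$ is abelian. The $w$-values lying in $A$ generate a normal subgroup of exponent dividing $e$. After factoring it out we have $w(A\langle g\rangle)=1$ for all $g\in G$. By Lemma \ref{module} we may also factor out $[A,w(G)]$. Then $w(G)/Z(w(G))$ has bounded exponent, and by Mann's theorem so has $w(G)'$. As $w(G)/w(G)'$ has exponent dividing $e$, the proof is complete.
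\end{proof}

Both outcomes occur in Theorem C. Condition (2) holds for all words $[x^i,_n\,y^j]$ with $i,j,n\ge1$. Indeed, with $\Gamma$ and $A$ as above, substituting elements of $A$ for $x$ shows that the $j$th powers centralize $A$. So $w(\Gamma)$ is central-by-finite and generated by finitely many torsion elements, and hence is finite. For the other outcome, take $w$ and $H$ from the proof of Proposition \ref{example} with $e=2$, and let $y,z$ be new variables. The word $w\,[y^{|H|},z^{|H|}]$ is not a law of any $C_p\wr C_\infty$. It has the same values as $w$ in the groups constructed there, so it fails (1).

\end{document}
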